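# An Exponential Lower Bound for CDCL with VSIDS on Formulas of Bounded Pathwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Conflict-Driven Clause Learning (CDCL) SAT solvers that branch with VSIDS or VMTF need exponential time on formulas of constant pathwidth. We construct unsatisfiable 4-CNF formulas with $7n+1$ variables and pathwidth at most $8$ on which such a solver, with exact scores and initial phase false, goes through at least $2^n$ conflicts. The bound holds for every variable numbering, tie-breaking rule, decay factor, restart policy and clause deletion policy. Hence the polynomial bound known for CDCL with random decisions on formulas of bounded treewidth does not extend to these heuristics. For a suitable numbering, and without clause minimization, treewidth $2$ already suffices, which is optimal.

## 1 Introduction

The success of CDCL solvers [6, 7] is usually attributed to structure in their inputs, and treewidth is the classical measure of such structure. An unsatisfiable formula with $N$ variables and treewidth $k$ has a resolution refutation of width at most $k+1$ and length $2^{O(k)}N$, obtained by eliminating variables along a tree decomposition [10]. A CDCL solver never computes a decomposition, so it is not clear that it benefits from one.

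Idealized solvers do benefit. With nondeterministic branching, CDCL simulates resolution [9], and so it is efficient on formulas of bounded treewidth and on formulas with small proofdoors [13]. Atserias, Fichte and Thurley [1] removed the nondeterminism. With random decisions, frequent restarts and no clause deletion, CDCL refutes any formula that has a width-$k$ refutation within $N^{O(k)}$ conflicts, with high probability. In particular, it is polynomial on unsatisfiable formulas of bounded treewidth.

Practical solvers, however, branch with heuristics such as VSIDS [7] and VMTF [11, 2]. Zhang et al. [16] report bounded model checking families of small treewidth on which the running time of such a solver appears to grow exponentially. So we ask: does CDCL with VSIDS run in polynomial time on formulas of bounded treewidth?

The closest earlier result is due to Vinyals [15]. His pitfall formulas have short resolution proofs, yet with high probability over random tie-breaking they are exponentially hard for VMTF, CHB and certain implementations of VSIDS and LRB. Li et al. [5] used them to study restarts. These formulas lure the solver into a Tseitin formula on an expander, so they have large treewidth, and their hardness is inherited from a resolution lower bound. That method is unavailable at bounded treewidth, where every unsatisfiable restriction of a subformula has a refutation of linear length. Other lower bounds assume that branching follows a static order [8] or is confined to the inputs of a circuit [4].

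In this paper, we answer the question in the negative. We give formulas $F_n$ of linear size and pathwidth at most $8$ that require $2^n$ conflicts. The solver uses VSIDS with exact scores or VMTF, 1UIP learning with or without recursive minimization, and initial phase false. Its other choices, including tie-breaking, may be made with full knowledge of the formula. To our knowledge, no superpolynomial lower bound for these heuristics on bounded treewidth was known, even for a single variable numbering. We also give versions for arbitrary phases, for floating-point scores and for treewidth $2$.

The proof shows that the heuristic confines itself to a bad set of variables. The first conflict raises the scores of $n$ input variables above those of a chain of hidden variables. Using an early conflict as a trap is the idea behind the pitfall formulas [15]. After that, a conflict bumps a hidden variable only if it also bumps all the inputs that determine it. The solver therefore never branches on the chain, and it excludes the input assignments one at a time. We establish this through an invariant on scores that is carried along the sequence of learned clauses, a technique that Samar, Vinyals and Ganesh [12] used to prove an upper bound.

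As a corollary, CDCL with VSIDS is exponentially slower on $F_n$ than CDCL with random decisions, and than DPLL branching on three well-chosen variables.

## 2 Preliminaries

### 2.1 Two-Pass Formulas

Fix $n\ge 2$. The variables of $F_n$ are

- a switch $s$;
- the *inputs* $X=\{x_1,\dots,x_n\}$;
- the *entry variables* $e_i,f_i$ for $1\le i\le n$;
- the *hidden variables* $h_k,g_k$ for $1\le k\le 2n$, where we call $k$ the *index*.

Write $z_k=x_k$ for $k\le n$ and $z_k=x_{2n+1-k}$ for $k>n$. The *chain clauses* are the following, for $1\le k\le 2n$:

$$
\begin{aligned}
\mathrm{Step}(1)&:\ \neg s\lor \ell\lor h_1 &&(\ell\in\{z_1,\neg z_1\})\\
\mathrm{Step}(k)&:\ \neg h_{k-1}\lor\neg g_{k-1}\lor \ell\lor h_k &&(k\ge2,\ \ell\in\{z_k,\neg z_k\})\\
\mathrm{Copy}(k)&:\ \neg h_k\lor g_k\\
\mathrm{Back}(k)&:\ \neg g_k\lor h_k\\
\mathrm{Alarm}(k)&:\ \neg s\lor h_k\lor g_k\\
\mathrm{Stop}&:\ \neg s\lor\neg h_n\lor\neg h_{2n}\lor\neg g_{2n}
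\end{aligned}
$$

Put $e_0=f_0=s$. The *entry clauses* are the following, for $1\le i\le n$ and $c\in\{e,f\}$:

$$
s\lor\neg x_i,\qquad \neg s\lor c_i,\qquad \mathrm{Link}(c,i):\ c_{i-1}\lor x_i\lor\neg c_i,\qquad \mathrm{End}:\ s\lor e_n\lor f_n .
$$

The formula $F_n$ is the conjunction of these $15n+2$ clauses. When $s$ is true, the chain reads the inputs forwards and then backwards, and falsifies Stop whatever their values are. The *guards* of index $k$ are

$$G_k=\{s,x_1,\dots,x_{\min(k,n)}\}.$$

Treewidth and pathwidth refer to the primal graph, in which two variables are adjacent if they share a clause. The formula $F_n$ has pathwidth at most $8$. To see this, start with the bag $\{h_{2n},g_{2n}\}$, and for $i=1,\dots,n$ append the three bags

$$
\begin{aligned}
&\{x_i,\,h_{i-1},\,g_{i-1},\,h_i,\,h_{2n+1-i},\,e_{i-1},\,f_{i-1}\},\\
&\{x_i,\,h_i,\,h_{2n+1-i},\,h_{2n-i},\,g_{2n-i},\,e_{i-1},\,f_{i-1}\},\\
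&\{x_i,\,h_i,\,h_{2n-i},\,e_{i-1},\,f_{i-1},\,e_i,\,f_i\},
\end{aligned}
$$

omitting $h_0$ and $g_0$. Then add $s$ and $h_n$ to every bag.

### 2.2 VSIDS

Each conflict *bumps* a set of variables. VSIDS keeps a score $q(v)$ for each variable, initially $0$. After a conflict it replaces $q(v)$ by $\delta q(v)+1$ if $v$ is bumped and by $\delta q(v)$ otherwise, where $0<\delta\le1$ is the decay factor. It branches on an unassigned variable of maximum score.

VMTF keeps the variables in a queue and branches on the first unassigned one. It moves the bumped variables to the front, preserving their relative order [2].

We use only the following properties.

**Definition 1 (Monotone Heuristic).** A branching heuristic is *monotone* if at each moment there is a relation "$u$ is ahead of $v$" such that:

- **(M1)** $v$ is not picked while a variable ahead of it is unassigned;
- **(M2)** if $u$ is ahead of $v$, it stays ahead at least until some conflict bumps $v$ but not $u$.

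The heuristic is *strict* if in addition:

- **(M3)** right after the first conflict, every bumped variable is ahead of every other variable that was not bumped.

VSIDS with exact scores is strict for every decay factor and tie-breaking rule: take "ahead" to mean $q(u)>q(v)$. VMTF is strict for every initial queue.

Suppose instead that the VSIDS update is evaluated in floating point and that ties go to the variable with the smaller number. This heuristic is monotone. Take "ahead" to mean that $q(u)\ge q(v)$ and $u$ has the smaller number, and note that rounding is nondecreasing.

### 2.3 CDCL Configuration

The solver keeps a trail of decisions and propagated literals, divided into levels. Each propagated literal has a reason clause. A conflict at level $0$ ends the run. We allow every solver of the following form.

- Propagations and conflicts are found in any order. A decision is made only when no clause is unit or falsified.
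- Learning is 1UIP, followed or not by recursive minimization. The solver then backjumps and asserts the learned clause.
- All variables seen in conflict analysis are bumped, as in version 2 of MiniSat [3]. Where stated, we also allow *clause bumping*, which bumps only the variables of the learned clause.
- At any time after the first conflict, the solver may restart by removing any number of the highest positive levels. Scores are kept.
- Any learned clause that is not currently a reason may be deleted.
- The values given to decision variables are arbitrary unless stated otherwise.
- There is no preprocessing or inprocessing.

A trail is *settled* if no clause of the input formula is unit or falsified under it. If the current level is $d$, then for each $j<d$ the levels up to $j$ form a settled trail.

Conflict analysis at a level $d\ge1$ starts from the falsified clause. While the current clause has at least two literals of level $d$, it is resolved with the reason of the latest one. Dropping the literals of level $0$ then gives the 1UIP clause $C$. We write $K$ for the set of clauses used. A variable is *seen* if it occurs in $K$ and is not at level $0$. Two facts follow from the procedure.

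- **(A1)** The earliest seen variable of level $d$ is the *UIP*. The other seen variables of level $d$ are *resolved*, and $K$ consists of their reasons and the conflict clause. The variables of $C$ are the UIP and the seen variables of lower levels.
- **(A2)** The clauses in $K$, together with the literals of level $0$, imply $C$.

Call an assigned variable *covered* if it is at level $0$, or occurs in $C$, or has a reason whose other variables are all covered. Recursive minimization [14] deletes from $C$ every variable, other than the UIP, that has a reason whose other variables are all covered.

### 2.4 DIMACS Representation

As in [12], we regard the DIMACS file as the solver's input. The file fixes a numbering of the variables and an order of the clauses and literals. These affect tie-breaking, the initial VMTF queue and the order of propagation. Our main theorem leaves all three arbitrary, so it holds for every such representation of $F_n$.

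## 3 Main Result

We first describe a set of states that the solver cannot leave. We then show that it enters this set at its first conflict, and that from there it needs $2^n$ conflicts. The two observations below are proved in the Appendix.

**Observation 2 (Settled Trail Conditions).** *On a settled trail of $F_n$:*

- *(a) no variable outside $X$ is false;*
- *(b) if all of $G_k$ is assigned, then $h_k$ and $g_k$ are true;*
- *(c) some variable of $G_n$ is unassigned.*

A satisfying assignment would be settled, so (c) shows that $F_n$ is unsatisfiable.

**Definition 3 (Guarded Clause and Locked State).** A clause is *guarded* if, whenever it has a variable of index $k$, it contains both $\neg h_k$ and $\neg g_k$ and mentions every variable of $G_k$ that is not at level $0$. A state of the solver is *locked* if:

- **(L1)** every learned clause is guarded;
- **(L2)** no decision on the trail is a hidden variable;
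- **(L3)** for every $k$, each variable of $G_k$ that is not at level $0$ is ahead of $h_k$ and $g_k$.

**Observation 4 (Hidden Variable Conditions).** *In a locked state:*

- *(a) $h_k$ is not false, and if it is true then its reason is a $\mathrm{Step}(k)$ clause;*
- *(b) $g_k$ is assigned only after $h_k$; its reason is $\mathrm{Copy}(k)$ if it is true, and is Stop or a learned clause if it is false;*
- *(c) if $h_k$ is assigned, then $s$ is true, and $G_k$ and $h_1,\dots,h_{k-1}$ precede $h_k$ on the trail;*
- *(d) apart from Stop, a chain clause serves as a reason or a conflict in only three ways: $\mathrm{Step}(k)$ as the reason of $h_k$, $\mathrm{Copy}(k)$ as the reason of $g_k$, and $\mathrm{Copy}(k)$ as a conflict.*

**Lemma 5 (Guard Lemma).** *Consider a conflict at a level $d\ge1$ in a locked state.*

1. *If $K$ has a variable of index $k$, then every variable of $G_k$ is seen or at level $0$.*
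2. *The clause $C$ is guarded, and minimization deletes all its hidden variables.*

*Proof.* Observations 2 and 4 give the following fact.

> $(*)$ On the levels below $d$, the variables $h_k$ and $g_k$ are both true if all of $G_k$ is assigned there, and both unassigned otherwise. The same holds on level $0$ alone. In particular, $h_n$ is not assigned below level $d$.

*Part 1.* Let $m$ be the largest index in $K$. Since $G_k\subseteq G_m$ for $k\le m$, it suffices to treat $m$. Let $R$ be the first clause used in the analysis that has a variable of index $m$.

If $R$ is a reason, then it is the reason of a variable that occurred earlier in the analysis. That variable is not hidden or has index less than $m$. By Observation 4(d), $R$ is then Stop or a learned clause.

If $R$ is the conflict clause, it may also be $\mathrm{Copy}(m)$. In that case $h_m$ is true and $g_m$ is false, so both lie on level $d$ by $(*)$. The variable $g_m$ is the later one, so it is resolved, and its reason is Stop or a learned clause.

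Thus $K$ contains Stop or a learned clause with a variable of index $m$. In the second case we are done, because that clause is guarded. In the first case $s$ occurs in $K$, and $h_n$ and $h_{2n}$ are seen on level $d$. As $h_{2n}$ comes after $h_n$, it is resolved, and its reason contains $z_{2n}$ and $h_{2n-1}$. Repeating this argument shows that $h_{2n},\dots,h_{n+1}$ are all resolved. Their reasons contain every input.

*Part 2.* Suppose that $v\in\{h_k,g_k\}$ occurs in $C$. Every variable of $G_k$ precedes $v$ and, by Part 1, is seen or at level $0$. If $v$ were the UIP, then (A1) would place all of $G_k$ below level $d$, and $(*)$ would place $v$ there too. So $v$ lies below level $d$, and therefore so does $G_k$. Hence $C$ mentions every variable of $G_k$ that is not at level $0$.

By $(*)$, both $h_k$ and $g_k$ are true on positive levels below $d$, and $k<n$. The only clauses that mention just one of them are the $\mathrm{Step}(k)$ clauses. These are not in $K$, because $h_k$ is not resolved. So both variables are seen, and $C$ contains $\neg h_k$ and $\neg g_k$.

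Finally, all of $G_k$ is covered. By induction on $j\le k$, the reasons $\mathrm{Step}(j)$ of $h_j$ and $\mathrm{Copy}(j)$ of $g_j$ have all their other variables covered. So minimization deletes $h_k$ and $g_k$. ∎

Informally, the second pass forces conflict analysis to read all the inputs again. A hidden variable can then enter a learned clause only together with the inputs that determine it, and never in their place.

**Lemma 6 (Lock Lemma).** *With a monotone heuristic and either bumping rule, a solver in a locked state remains in locked states for the rest of the run.*

*Proof.* Propagation, restarts and deletion preserve (L1)–(L3), since level $0$ only grows.

At a decision the trail is settled. If $h_k$ or $g_k$ is unassigned, then by Observation 2(b) so is some variable of $G_k$. By (L3) and (M1), the heuristic picks neither $h_k$ nor $g_k$. So (L2) is preserved.

At a conflict, Part 2 of the Guard Lemma preserves (L1). If $h_k$ or $g_k$ is bumped, then so is every variable of $G_k$ that is not at level $0$. This follows from Part 1 when all seen variables are bumped, and from Part 2 under clause bumping. So (M2) preserves (L3). ∎

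**Theorem 7.** *Consider a solver as in Section 2.3 that uses a strict monotone heuristic, such as VMTF or VSIDS with exact scores. Suppose that all its decisions before the first conflict assign false. Then it does not terminate on $F_n$ in fewer than $2^n$ conflicts.*

The hypothesis on decisions holds for the fixed phase false, and for phase saving with initial phase false. For any other fixed initial phases, negate the corresponding variables in $F_n$.

For example, take $n=2$ with $s,x_1,x_2$ numbered first, fixed phase false, no restarts and no minimization. The solver learns

$$s,\qquad x_1\lor x_2\lor\neg h_1\lor\neg g_1,\qquad x_1,\qquad x_2,$$

and then has a conflict at level $0$.

*Proof.* For $\alpha\in\{0,1\}^n$, let $\sigma_\alpha$ be the assignment that gives the inputs the values $\alpha$ and makes all other variables true. It satisfies every clause of $F_n$ except Stop. We need two lemmas, the first of which is proved in the Appendix.

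**Lemma 8 (Entry Lemma).** *Suppose that all decisions before the first conflict assign false. Then this conflict occurs at a level $d\ge1$, and the lower levels contain only decisions on inputs. Moreover, $K$ consists of entry clauses, and $s$ and all inputs are seen.*

The first learned clause therefore has no hidden variable, and the backjump leaves only decisions on inputs. The conflict bumps $s$ and all inputs but no hidden variable, so (M3) gives (L3). Hence the state after the first conflict is locked. The learned clause follows from entry clauses, so every $\sigma_\alpha$ satisfies it.

**Lemma 9 (Counting Lemma).** *Suppose that a solver with a monotone heuristic and either bumping rule is in a locked state. Suppose also that every $\sigma_\alpha$ satisfies all learned clauses and all literals of level $0$. Then the run does not end in fewer than $2^n$ further conflicts.*

*Proof of Lemma 9.* All later states are locked. By Observation 4(c), Stop can be unit or falsified only after all inputs are assigned. Start with $S=\emptyset$. At each conflict on a positive level with $\mathrm{Stop}\in K$, add the current input assignment to $S$. We show that the following invariant holds as long as $|S|\le 2^n-2$:

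> For every $\beta\notin S$, the assignment $\sigma_\beta$ satisfies all learned clauses and all literals of level $0$.

Two different assignments $\sigma_\beta$ agree with level $0$, so some input is unassigned there. Hence Stop is neither unit nor falsified at level $0$. Each $\sigma_\beta$ with $\beta\notin S$ satisfies all the other clauses. So propagation at level $0$ preserves the invariant, and there is no conflict at level $0$.

Now consider a conflict at a level $d\ge 1$, and let $\beta\notin S$ after $S$ has been updated. Suppose that $\sigma_\beta$ falsifies the new learned clause. By $(*)$, Stop is not a reason below level $d$, so $\sigma_\beta$ satisfies all the reasons there. If minimization was applied, induction along the trail shows that $\sigma_\beta$ agrees with the trail on every covered variable below level $d$. So in either case $\sigma_\beta$ falsifies $C$.

By (A1) and a second induction along the trail, $\sigma_\beta$ agrees with the trail on every seen variable, at least until a resolved variable with reason Stop is reached.

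- If $\mathrm{Stop}\notin K$, then $\sigma_\beta$ falsifies the conflict clause. This is impossible, since that clause is not Stop.
- If $\mathrm{Stop}\in K$, then by the Guard Lemma every input is seen or at level $0$. The inputs precede any variable with reason Stop. So $\beta$ is the current input assignment, which lies in $S$. This is again a contradiction.

The invariant follows. The run can therefore end only after $|S|\ge 2^n-1$. Each conflict adds at most one element to $S$, and the final conflict at level $0$ adds none. ∎

Applying Lemma 9 to the state after the first conflict proves Theorem 7. ∎

The initial phase and the exactness of the scores were used only to reach a locked state. Both assumptions can be dropped if the numbering is suitable. The assumption on phases can also be dropped if the numbering is random.

For the latter, let $F_{n,m}$ be $F_n$ together with *padding variables* $p_j,r_j$ for $1\le j\le m$ and the clauses

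$$\neg p_j\lor r_j,\qquad p_j\lor\neg r_j,\qquad \neg s\lor p_j\lor r_j,\qquad \neg s\lor\neg p_j\lor\neg r_j .$$

Appending the bags $\{s,p_j,r_j\}$ keeps the pathwidth at most $8$.

**Theorem 10.** *Let the values of all decisions be arbitrary.*

- *(a) Suppose that the heuristic is monotone and that $s,x_1,\dots,x_n$ are initially ahead of all hidden variables. Then, with either bumping rule, $F_n$ requires at least $2^n$ conflicts. This covers floating-point VSIDS when these variables are numbered first.*
- *(b) Suppose that the heuristic is strict and that the first decision variable is uniformly random, as it is after a random renumbering. Then $F_{n,m}$ requires at least $2^n$ conflicts with probability at least $1-4n/m$.*

*Proof.* In (a), the initial state satisfies the hypotheses of the Counting Lemma.

In (b), the first decision is on a padding variable except with probability $(7n+1)/(2m+7n+1)\le 4n/m$. Whatever its value, this decision propagates the partner variable and then $\neg s$, and nothing else before that. The padding clauses play no further part on this level. Conflict analysis stops at $s$ at the latest, so the conflict and its analysis are those of a run on $F_n$ whose first decision is $\neg s$. By the Entry Lemma, $s$ and all inputs are bumped, while no hidden or padding variable is. The solver then backjumps to level $0$.

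Every padding clause has two padding variables, so none of them is assigned again unless one is decided. Until then none is bumped. At each decision, Observation 2(c) gives an unassigned variable of $G_n$, and by (M3) and (M2) it is ahead of all padding variables. So no padding variable is ever decided again. The rest of the run is a run on $F_n$, and the Counting Lemma applies. ∎

We next ask how small the width can be. Take $m\ge3$ *ring variables* $y_1,\dots,y_m$, and put $y_{m+1}=y_1$. For each $j$ choose an input $w_j\in X$ and a function $\varphi_j:\{0,1\}\to\{0,1\}$. We require that every input is chosen at least once, and that $\bigoplus_j\varphi_j(w_j)=1$ under every assignment. The resulting *ring formula* has, for each $j$, the four clauses on $w_j,y_j,y_{j+1}$ that express the constraint

$$y_j\oplus y_{j+1}=\varphi_j(w_j).$$

Two cases are of interest.

- Let $m=n$ and $w_j=x_j$, with $\varphi_1\equiv1$ and all other $\varphi_j\equiv0$. The primal graph is a cycle with a triangle on each edge. This is a 3-CNF formula with $2n$ variables and treewidth $2$.
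- Let $m=2n$ and $w_j=w_{j+n}=x_j$, with $\varphi_1$ the negation and all other $\varphi_j$ the identity. This is the Tseitin formula of the Möbius ladder, which also has constant treewidth.

**Theorem 11.** *Suppose that the heuristic is monotone, that all inputs are initially ahead of all ring variables, and that learned clauses are not minimized. Then, with either bumping rule and arbitrary decision values, every ring formula with $n$ inputs requires at least $2^n$ conflicts.*

The proof is in the Appendix.

**Corollary 12.** *On formulas of pathwidth at most $8$, the solvers of Theorem 7 are exponentially separated from CDCL with random decisions and from DPLL with optimal branching. In particular, under no tie-breaking rule do they polynomially simulate bounded-width resolution or tree-like resolution.*

*Proof.* The formula $F_n$ has a refutation of constant width, so the solver of [1] refutes it in polynomial time with high probability. Unit propagation refutes each of the four cases

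$$s=0;\qquad s=1,\ h_n=0;\qquad s=1,\ h_{2n}=0;\qquad s=h_n=h_{2n}=1.$$

So DPLL needs to branch on only three variables. The lower bound is Theorem 7. ∎

**Remark 13.** Treewidth $2$ in Theorem 11 is optimal. A formula of treewidth $1$ is a 2-CNF formula. Since the lower levels are settled, the conflict clause and the reasons on the current level have both their variables on that level. Every learned clause is therefore a unit, and a formula with $N$ variables causes at most $N+1$ conflicts.

## 4 Correctness

The Appendix proves Observations 2 and 4, the Entry Lemma and Theorem 11. These proofs determine which clauses can become unit or falsified, and they assume nothing about the order of propagation. None of our lower bounds depends on an external theorem or on computation.

## 5 Conclusions

We have shown that bounded treewidth, and even bounded pathwidth, does not make a formula easy for CDCL with VSIDS or VMTF. No choice of decay factor, tie-breaking rule, restart policy or deletion policy changes this. So any structural condition that guarantees polynomial time for these solvers must exclude some formulas of pathwidth $8$. The existence of small proofdoors, for example, is not such a condition.

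Our results concern the search procedure alone, and variable elimination solves all the formulas above quickly. Two questions remain open. The first is whether a similar bound holds for LRB and CHB, whose scores do not depend on bumps alone and which our argument does not cover. The second is whether the bound for every numbering survives floating-point scores, where the advantage gained in the first conflict can be rounded away.

## 6 Appendix

### 6.1 Settled Trail Conditions

On a settled trail, if all but one of the literals of a clause of $F_n$ are false, then the remaining literal is true.

(a) Suppose that $s$ is false. The clauses $s\lor\neg x_i$ make all inputs false, and the Link clauses then make all entry variables false. This falsifies End, so $s$ is not false. A false entry variable $c_i$ would make $s$ false through $\neg s\lor c_i$. If one of $h_k,g_k$ were false, then $\mathrm{Copy}(k)$ or $\mathrm{Back}(k)$ would make the other false, and $\mathrm{Alarm}(k)$ would make $s$ false.

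(b) By (a), $s$ is true. For $j=1,\dots,k$ in turn, one of the two $\mathrm{Step}(j)$ clauses makes $h_j$ true, and $\mathrm{Copy}(j)$ makes $g_j$ true.

(c) If all of $G_n=G_{2n}$ were assigned, then by (a) and (b) the clause Stop would be falsified. ∎

### 6.2 Hidden Variable Conditions

We prove (a)–(c) together by induction along the trail. By (L2), every assigned hidden variable has a reason. By (L1) and inspection of $F_n$, every clause that mentions $g_k$ also mentions $h_k$.

Suppose that the next variable is $h_k$. By induction $g_k$ is still unassigned, so the reason does not mention $g_k$. It is therefore a $\mathrm{Step}(k)$ clause or, when $k=n$, Stop. The clause Stop would need $h_{2n}$ to be assigned before $h_n$, contrary to (c). So the reason is a $\mathrm{Step}(k)$ clause and $h_k$ is true. The other literals of this clause are false, which with the induction hypothesis gives (c).

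Suppose that the next variable is $g_k$. Its reason mentions $h_k$, so $h_k$ is already assigned and hence true. The reason thus contains $\neg h_k$. It is not a $\mathrm{Step}(k+1)$ clause, since $h_{k+1}$ is not false. So it is $\mathrm{Copy}(k)$, which makes $g_k$ true, or it is Stop or a learned clause, which makes $g_k$ false.

For (d), the clauses $\mathrm{Step}(k)$, $\mathrm{Back}(k)$ and $\mathrm{Alarm}(k)$ contain the literal $h_k$, which is not false. So they are not falsified, and they can be reasons only of $h_k$. By (a), the reason of $h_k$ is never $\mathrm{Back}(k)$, $\mathrm{Alarm}(k)$ or $\mathrm{Copy}(k)$. ∎

### 6.3 Entry Lemma

The formula has no unit clause, and every clause other than the clauses $s\lor\neg x_i$ has at least two variables outside $X$. So level $0$ is empty, and deciding inputs false propagates nothing. Eventually the solver assigns false to a decision variable $u\notin X$, at some level $d\ge1$. By Observation 2(a), this level ends in a conflict.

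**The switch becomes false before any conflict or true value.** While all assigned variables are false, a clause with a negative literal is not falsified and can propagate only a negative literal. The only clause without a negative literal is End.

The literal $\neg c_i$ occurs only in $\mathrm{Link}(c,i)$, which propagates it only if $c_{i-1}$ is false. So while $s$ is unassigned, an $e$-variable can be false only if $u$ is an $e$-variable, and likewise for $f$. Hence End keeps at least two unassigned variables until $s$ is assigned. The claim follows.

**The analysis uses only entry clauses.** Every chain clause contains $\neg s$ or a negated hidden variable. By induction along the trail, no hidden variable becomes true. Chain clauses are therefore never falsified, and they propagate only $\neg s$ and negated hidden variables. So the conflict clause is an entry clause, and so are the reasons of inputs and entry variables. The first chain clause to enter $K$, if there is one, must be the reason of $s$.

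Suppose that the reason of $s$ is a chain clause. Then some hidden variable precedes $s$. Every clause with a negated hidden variable has a second hidden variable, so the first hidden variable on the trail is a decision. Thus $u$ is hidden.

By the previous step, no entry variable then precedes $s$. No input is propagated before $s$ either, since only $s\lor\neg x_i$ can propagate $\neg x_i$. So all the variables of level $d$ that precede $s$ are hidden. If the analysis reaches $s$, it has used only entry clauses up to that point, so $s$ is the only variable of level $d$ left in the current clause. Hence $s$ is not resolved, and $K$ consists of entry clauses.

**The switch and all inputs are seen.** The negation of $C$ consists of the UIP literal $\ell$, as it appears on the trail, and some negated inputs. By (A2), no assignment satisfies both $K$ and these literals.

Making $s$ and all entry variables true satisfies every entry clause, whatever the inputs are. So $\ell$ is $\neg s$ or a negated entry variable. By the symmetry between $e$ and $f$, we may assume that $\ell$ is $\neg s$ or some $\neg e_i$.

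Fix $j$ with $1\le j\le n$. Make $f_j,\dots,f_n$ true and all other variables false. This assignment falsifies $C$ and satisfies every entry clause except $\mathrm{Link}(f,j)$. Hence $\mathrm{Link}(f,j)\in K$ for every $j$. These clauses mention every input, and $\mathrm{Link}(f,1)$ mentions $s$. ∎

### 6.4 Ring Formulas

We prove Theorem 11 by maintaining two conditions, both of which hold initially.

- **(R1)** Each learned clause has at most one ring variable. If it has one, it mentions every input that is not at level $0$.
- **(R2)** Each input that is not at level $0$ is ahead of every ring variable.

The first ring variable on the trail is either a decision or is propagated by a clause with no other ring variable, which must be a learned clause. By (R2) or (R1), it comes after all the inputs. In particular, the reasons of inputs have no ring variables.

Once all inputs are assigned, a value of one ring variable propagates around the cycle to a contradiction. So a settled trail has no ring variable. At a conflict on a level $d\ge1$, the only possible ring variable of $C$ is therefore the UIP.

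**The conditions are preserved.** If $K$ has no ring variable, there is nothing to check. Otherwise all inputs are assigned, say to $\alpha$, and the conflict clause has a ring variable. We claim that every input is seen or at level $0$.

This follows from (R1) if $K$ contains a learned clause with a ring variable, so assume that it does not. The clauses of $K$ without ring variables are reasons, so $\alpha$ satisfies them. Suppose that $K$ contains no clause of some constraint $j$. The other constraints form a path, so $\alpha$ extends to an assignment that satisfies them and gives any one ring variable a prescribed value. We can thus satisfy $K$ and level $0$ while falsifying $C$, contrary to (A2). So $K$ contains a clause of every constraint, which proves the claim.

If the UIP is a ring variable, then no input is resolved, and $C$ mentions every input that is not at level $0$. This preserves (R1). Under either bumping rule, a ring variable is bumped only if all those inputs are bumped too. This preserves (R2).

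**Counting.** Let $S$ collect the input assignments at conflicts on positive levels in which $K$ has a ring variable. The *input part* of a clause is the clause without its ring literals. We show that, as long as $|S|\le 2^n-2$, every $\beta\notin S$ satisfies all literals of level $0$ and the input part of every learned clause.

Two different assignments agree with level $0$, so level $0$ misses some input and contains no ring variable. Propagations and conflicts at level $0$ can then use only learned clauses without ring variables, and $\beta$ satisfies these. So such propagations preserve the statement, and there is no conflict at level $0$.

Now suppose that some $\beta$ outside the updated set $S$ falsifies the input part of a new clause $C$. The reasons of inputs are learned clauses without ring variables. By induction along the trail, $\beta$ agrees with the trail on every seen input. If $K$ has no ring variable, then $\beta$ falsifies the conflict clause, which is impossible. Otherwise the claim above gives $\beta=\alpha\in S$, a contradiction.

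So the run ends only after $|S|\ge 2^n-1$. Together with the final conflict at level $0$, this gives at least $2^n$ conflicts. ∎
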